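\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large FINITE GROUPS WHOSE GRUENBERG--KEGEL GRAPHS ARE ISOMORPHIC\\[2pt]
TO GRUENBERG--KEGEL GRAPHS OF SOLVABLE GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\emph{Abstract.} The Gruenberg--Kegel graph $\Gamma(G)$ of a finite group $G$ has the prime divisors of $|G|$ as vertices, two primes being adjacent when their product is an element order. Gorshkov and Maslova showed that for almost simple $G$ this graph is the graph of a solvable group whenever it has no $3$-coclique, and asked what happens for other groups. We prove that for every finite group $G$ the graph $\Gamma(G)$ is isomorphic to the graph of a solvable group if and only if it has no $3$-coclique. This settles Problem 19.52 of the Kourovka Notebook. More generally, if $t$ is the largest size of a coclique in $\Gamma(G)$, then the vertices of $\Gamma(G)$ can be partitioned into at most $t+1$ cliques, and this bound is attained for every $t\ge2$. We also show that, in contrast with the almost simple case, isomorphism of graphs cannot be replaced by equality.

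\smallskip
\emph{Keywords:} finite group, solvable group, Gruenberg--Kegel graph (prime graph), coclique, chromatic number.
}

\section*{Introduction}

All groups below, apart from algebraic groups, are finite, and all graphs are finite and simple.

For a group $G$, let $\pi(G)$ be the set of primes dividing $|G|$. The \emph{Gruenberg--Kegel graph} (or \emph{prime graph}) $\Gamma(G)$ has vertex set $\pi(G)$, and distinct primes $r$ and $s$ are joined when $G$ has an element of order $rs$. We write $t(G)$ for the largest size of a coclique in $\Gamma(G)$, and $c(G)$ for the least number of cliques into which $\pi(G)$ can be partitioned. Thus $t(G)$ and $c(G)$ are the clique number and the chromatic number of the complementary graph $\Delta(G)$. Two Gruenberg--Kegel graphs are \emph{equal} if they have the same primes as vertices and the same edges. They are \emph{isomorphic} if they become the same once the labels are forgotten.

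Lucido \cite{Luc} observed that $t(H)\le2$ for solvable $H$. Gruber, Keller, Lewis, Naughton and Strasser \cite{GKLNS} proved that, up to isomorphism, the graphs of solvable groups are exactly the graphs with triangle-free $3$-colorable complement. Gorshkov and Maslova \cite{GM} proved that if $G$ is almost simple and $t(G)\le 2$, then $\Gamma(G)$ is isomorphic, and even equal, to the graph of a solvable group. They asked whether some non-solvable group has a graph without $3$-cocliques that is not isomorphic to the graph of any solvable group. The question is Problem 19.52 in \cite{Kou}; see also the survey \cite{Mas}. Later work of Keller and his coauthors \cite{FHHKSY,EKPS,KPSZ,KMRRY1,KMRRY2} describes the graphs of groups whose nonabelian composition factors are prescribed: simple groups with three prime divisors, some with four prime divisors, and certain groups $PSL_2(q)$. We remove all restrictions on the group and answer the question in the negative.

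\begin{teo}\label{T1}
For an arbitrary finite group $G$, the following are equivalent:

$(1)$ $\Gamma(G)$ has no $3$-coclique;

$(2)$ $\Gamma(G)$ is isomorphic to the Gruenberg--Kegel graph of a solvable group.
\end{teo}

Theorem \ref{T1} comes from the case $t(G)=2$ of a general inequality.

\begin{teo}\label{T2}
Every finite group $G$ satisfies
$$t(G)\le c(G)\le t(G)+1 .$$
For each $t\ge2$ there is a group $G$ with $t(G)=t$ and $c(G)=t+1$.
\end{teo}

The remaining assertion of \cite[Theorem 1]{GM}, equality of graphs, does not extend to all groups.

\begin{teo}\label{T3}
There is a group $G$ with trivial solvable radical such that $\Gamma(G)$ has no $3$-coclique and $\Gamma(G)\ne\Gamma(H)$ for every solvable group $H$.
\end{teo}

\noindent\textbf{Remark.} Multiplying $G$ by a cyclic group makes any chosen primes adjacent to all other vertices. So the inequality of Theorem \ref{T2} holds for every induced subgraph of $\Gamma(G)$ as well. For instance, the complement of the Gr\"otzsch graph is not an induced subgraph of any Gruenberg--Kegel graph.

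\medskip
The proof of Theorem \ref{T2} depends on the classification of finite simple groups. We orient part of $\Delta(G)$ along a chief series, which adapts the Frobenius digraph of \cite{GKLNS} to non-solvable groups, and then color the primes of each simple chief factor separately. The partition of primes used for this (Lemma \ref{part}) is a variant of the theorem of Lewis, Mirzajani, Moghaddamfar, Vasil'ev and Zvezdina \cite{LMMVZ} that the compact form of the graph of a simple group is split. It rests on the adjacency criteria of Vasil'ev and Vdovin \cite{VV05,VV11}. The hardest case involves two coprime field automorphisms and needs a statement on fixed vectors in cross characteristic (Lemma \ref{fix}). Eigenvalue problems of this kind are studied in depth by Tiep and Zalesski \cite{TZ08,TZ22,TZ25}. We quote their theorem for the Suzuki and Ree groups. For the other groups we give a direct proof, in which Brauer characters are restricted to a torus in the manner of \cite[Section 3]{TZ22}.

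\section*{Auxiliary results}

Notation for simple groups follows \cite{Atlas,GLS}, with $PSL_n^+=PSL_n$ and $PSL_n^-=PSU_n$. For an odd prime $r$ not dividing $q$, let $e(r,q)$ be the multiplicative order of $q$ modulo $r$. Let $R_i(q)$ be the set of odd primes $r$ with $e(r,q)=i$; all of them are congruent to $1$ modulo $i$. We write $\pi(n)$ for the set of prime divisors of $n$ and $\Phi_i$ for the $i$-th cyclotomic polynomial. Recall that an odd prime $r\nmid q$ divides $\Phi_j(q)$ exactly when $j=e(r,q)r^k$ for some $k\ge0$.

\begin{lem}[Zsigmondy; see {\cite[Lemma 2.1]{VV11}}]\label{zs}
If $q\ge2$, $i\ge3$ and $(q,i)\ne(2,6)$, then $R_i(q)\ne\varnothing$.
\end{lem}

\begin{lem}[{\cite{GKLNS}}]\label{solv}
A graph is isomorphic to the Gruenberg--Kegel graph of a solvable group if and only if its complement is triangle-free and $3$-colorable.
\end{lem}

\begin{lem}[Hall--Higman, Shult; see {\cite[Section 36]{Asch}}]\label{hh}
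Let $r$ be an odd prime that is not a Fermat prime, and let an element $x$ of order $r$ act on an $r'$-group $Q$ of prime power order. Let $V$ be a faithful $Q\langle x\rangle$-module over $\mathbb F_\ell$, where the prime $\ell$ does not divide $r|Q|$. If $C_V(x)=0$, then $[Q,x]=1$.
\end{lem}

\begin{lem}[see {\cite[Theorem 2.5.12]{GLS}} and \cite{Atlas}]\label{out}
Let $S$ be a nonabelian simple group. Then $\Out(S)$ is solvable. If a prime $a$ divides $|\Out(S)|$ but not $|S|$, then $a$ is odd, $S$ is of Lie type over a field of order $q=p^m$, $a$ divides $m$, and $a$ does not divide $|\Out(S)'|$.
\end{lem}

\begin{lem}\label{part}
Let $S$ be a nonabelian simple group. Then $\pi(S)$ is a disjoint union of a set $Z$ and some sets, called classes, with the following properties:

$(1)$ $2\in Z$, the set $Z$ is a clique of $\Gamma(S)$, and the Sylow $r$-subgroups of $S$ are noncyclic for all odd $r\in Z$;

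$(2)$ two primes of $\pi(S)\setminus Z$ are adjacent in $\Gamma(S)$ if and only if they lie in the same class;

$(3)$ the Hall subgroups of $\Out(S)$ for the set of all primes outside $Z$ are abelian.
\end{lem}

\begin{proof}
We give the sets and check (1) and (2) family by family. Empty classes are ignored. The groups $A_5$, $A_6$, $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are treated as linear or unitary groups. For groups of Lie type, $q$ is a power of the prime $p$.

Let $S=A_n$ with $n\ge7$. Take for $Z$ the primes not exceeding $n/2$, and let every other prime form its own class. Both properties are clear from cycle types.

Let $S$ be sporadic. Take for $Z$ those of the primes $2,3,5$ whose Sylow subgroups are noncyclic. By \cite{Atlas}, $Z$ is a clique, and the only edges outside $Z$ are $\{3,5\}$ in $J_1$, $\{5,7\}$ in $J_4$, and $\{7,17\}$ in the Monster. These three pairs and the remaining singletons are the classes. For ${}^2F_4(2)'$ take $Z=\{2\}$ and singleton classes.

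Let $S=PSL_2(q)$. Take $Z=\{2\}$. The classes are the sets of odd prime divisors of $q$, of $q-1$ and of $q+1$.

Let $S=PSL_3^\eps(q)$ and $d=(3,q-\eps)$. The element orders of $S$ are the divisors of
$$(q^2+\eps q+1)/d,\quad (q^2-1)/d,\quad p(q-\eps)/d,\quad q-\eps,$$
together with $4$ if $p=2$. Also $S$ contains $C_{q-\eps}\times C_{(q-\eps)/d}$. Take $Z=\pi(p(q-\eps)/d)$. The classes are $\pi(q+\eps)\setminus\{2\}$, $\pi((q^2+\eps q+1)/d)$, and also $\{3\}$ if $(q-\eps)_3=3$.

Let $S$ be a Suzuki or Ree group. For ${}^2B_2(q)$ take $Z=\{2\}$ and the three classes $\pi(q-1)$, $\pi(q\pm\sqrt{2q}+1)$. For ${}^2G_2(q)$ take $Z=\{2,3\}$ and the four classes $\pi(q\pm1)\setminus\{2\}$, $\pi(q\pm\sqrt{3q}+1)$. For ${}^2F_4(q)$ take $Z=\pi(2(q^2-1))$ and the four classes
$$\pi(q^2+1),\quad \pi(q^2-q+1)\setminus\{3\},\quad \pi\bigl(q^2+q+1\pm\sqrt{2q}\,(q+1)\bigr).$$
Property (2) follows from the orders of maximal tori \cite[Lemma 1.3]{VV05}, \cite[Lemma 2.6]{VV11}. Property (1) is trivial for ${}^2B_2(q)$. It holds for ${}^2G_2(q)$ because this group has elements of order $6$ and noncyclic Sylow $3$-subgroups. It holds for ${}^2F_4(q)$ because this group contains $SL_2(q)\times SL_2(q)$.

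In all other cases, let $Z$ consist of $2$, $p$ and the odd primes $r\in\pi(S)\setminus\{p\}$ satisfying the condition in the table. Here $\eta(r)$ is the least $i\geq 1$ such that $r$ divides $q^{2i}-1$.
\begin{center}
\begin{tabular}{l|l}
$S$ & condition on $r$\\ \hline
$PSL_n^\eps(q)$, $n\ge4$ & $e(r,\eps q)\le n/2$\\
$PSp_{2n}(q)$, $n\ge2$; \ $\Omega_{2n+1}(q)$, $n\ge3$ & $\eta(r)\le n/2$\\
$P\Omega^\pm_{2n}(q)$, $n\ge4$ & $\eta(r)<n/2$\\
$G_2(q)$, ${}^3D_4(q)$, $F_4(q)$ & $e(r,q)\in\{1,2\}$\\
$E_6(q)$, ${}^2E_6(q)$ & $e(r,q)\in\{1,2,3,6\}$\\
$E_7(q)$, $E_8(q)$ & $e(r,q)\in\{1,2,3,4,6\}$
\end{tabular}
\end{center}
The classes are the sets $R_i(q)$ contained in $\pi(S)\setminus Z$, except that for $P\Omega_{2n}^\pm(q)$ all primes with $\eta(r)=n/2$ form a single class. Property (2) is read off from \cite[Propositions 2.1, 2.2]{VV05} and \cite[Propositions 2.4, 2.5, 2.7]{VV11}.

For the exceptional groups, $Z$ is a clique by \cite[Proposition 2.7]{VV11} and the criteria for adjacency to $p$ and to $2$ in \cite[Sections 3, 4]{VV05}. The linear, unitary, symplectic and even-dimensional orthogonal groups contain two commuting subgroups, each of order divisible by all primes of $Z$. These are $SL^\eps_k(q)$ and $SL^\eps_{n-k}(q)$, or $Sp_{2k}(q)$ and $Sp_{2n-2k}(q)$, with $k=\lfloor n/2\rfloor$; in the orthogonal case they are two copies of $\Omega_{2k+1}(q)$ with $k=\lfloor (n-1)/2\rfloor$. So $Z$ is a clique for these groups, and also for $\Omega_{2n+1}(q)$, which has the same graph as $PSp_{2n}(q)$.

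The Sylow $p$-subgroups of the groups in the table are noncyclic. For odd $r\in Z\setminus\{p\}$, the polynomial $\Phi_{e(r,q)}$ occurs at least twice in the order formula, and at least three times if $r$ divides $|\operatorname{Outdiag}(S)|$. So the Sylow $r$-subgroups are noncyclic too. This proves (1).

It remains to prove (3). If $S$ is not of Lie type, or is the Tits group, then $\Out(S)$ is a $2$-group. Otherwise $Z$ contains every prime dividing $|\operatorname{Outdiag}(S)|$ or the order of a graph automorphism, with the possible exception of $3$ when $S=PSL_3^\eps(q)$. By \cite[Theorem 2.5.12]{GLS}, the Hall subgroup in question is therefore cyclic, or is an extension of a normal subgroup of order $3$ by a cyclic group of odd order. In both cases it is abelian.
\end{proof}

\begin{lem}\label{fix}
Let $S$ be a simple group of Lie type over a field of order $q=p^m$, where $m$ is divisible by two distinct primes $a,b\notin\pi(S)$. Let $r\ge7$ be a prime for which the Sylow $r$-subgroups of $S$ are nontrivial and cyclic. Let $M$ be a quasisimple group with $M/Z(M)\cong S$, and let $V\neq0$ be a finite-dimensional $M$-module over a field of prime characteristic $\ell\notin\{p,r\}$. Then $C_V(x)\ne0$ for every $x\in M$ of order $r$.
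\end{lem}

\begin{proof}
Since $r\ne\ell$, we may assume that the field is algebraically closed and that $V$ is irreducible and nontrivial. We have $m\ge15$, so $r\ne p$ and the Schur multiplier of $S$ has no exceptional part \cite[Section 6.1]{GLS}.

If $S$ is a Suzuki or Ree group, then $M=S$. By \cite[Theorem 1.1]{TZ22}, in every nontrivial irreducible cross-characteristic representation of ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$ with $q>8$, the minimal polynomial of a semisimple element of prime power order has degree equal to that order. So $1$ is an eigenvalue of $x$.

In the remaining cases we may take $M=\bG^F$, where $\bG$ is a simple simply connected algebraic group and $F$ is a Frobenius endomorphism for an $\mathbb F_q$-structure. Write
$$|M|=|M|_p\prod_j\Phi_j(q)^{c_j}.$$
We use the Sylow theory of $\Phi_j$-tori from \cite{BMa}; see also \cite[Chapter 25]{MT}. Let $W$ be the Weyl group of $\bG$ and $w$ the largest prime divisor of $6|W|$. The order formulas show that all primes up to $w$ divide $|S|$, so $a,b>w$. They also show that no prime greater than $w$ divides $|Z(M)|$ or an index $j$ with $c_j>0$.

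\smallskip
\emph{Step 1: a second prime.} The prime $r$ does not divide $|Z(M)|$. Indeed, otherwise $S=PSL_n^\eps(q)$ with $r\mid(n,q-\eps)$, and the Sylow $r$-subgroups of $S$ are noncyclic. Put $d=e(r,q)$. A Sylow $\Phi_d$-torus $\bT$ of $\bG$ has $\bT^F\cong (C_{\Phi_d(q)})^{c_d}$, so $c_d\le1$. By the order formulas, $c_{dr^k}>0$ with $k\ge1$ would force $c_d\ge2$. (For exceptional types only the indices $7$ and $14$ in $E_7$ and $E_8$ need to be checked.) Hence $c_d=1$, and $\Phi_d(q)$ is the only factor of $|M|$ divisible by $r$.

Each of the three numbers $f\in\{dm,\,dm/a,\,dm/b\}$ is divisible by $a$ or $b$. By Lemma \ref{zs}, the three sets $R_f(p)$ are nonempty, and they are disjoint. So one of them contains a prime $s\notin\{r,\ell\}$. Since $d$ is coprime to $ab$, we get $e(s,q)=f/(f,m)=d$. Also $s>f\geq\min(a,b)>w$, so $s\ge7$. Therefore $s$ does not divide $|Z(M)|$, and $\Phi_d(q)$ is the only factor of $|M|$ divisible by $s$.

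Let $H$ be the Hall $\{r,s\}$-subgroup of the cyclic group $\bT^F$. It is a Hall subgroup of $M$, and we may assume that $x\in H$. Put $\bL=C_\bG(\bT)$, a proper $F$-stable Levi subgroup, and $L=\bL^F$.

\smallskip
\emph{Step 2: $C_\bG(h)=\bL$ for all $h\in H\setminus\{1\}$.} It is enough to consider $h$ of order $r$ or $s$. These primes are good for $\bG$, and $\bG$ is simply connected, so $\bM=C_\bG(h)$ is an $F$-stable Levi subgroup \cite[Proposition 2.1]{GH}. The group $Z(\bM)/Z(\bM)^\circ$ is an $F$-equivariant quotient of $Z(\bG)$. So the number of its $F$-fixed points divides $|Z(M)|$, and hence $h\in Z(\bM)^\circ$. By Step 1, $\Phi_d$ divides the order polynomial of $Z(\bM)^\circ$, so this torus contains a nontrivial $\Phi_d$-torus $\bT'$. Since $\bT\le\bM$, the product $\bT\bT'$ is a $\Phi_d$-torus, and $c_d=1$ gives $\bT'=\bT$. Thus $\bM\le\bL$. The reverse inclusion is obvious.

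\smallskip
\emph{Step 3: Deligne--Lusztig characters on $H$.} Put
$$N=N_M(H),\qquad \nu=|N:L|,\qquad D=|M:L|_{p'}.$$
We claim that $D\ne\nu$. The number $D$ is the value at $q$ of a nonconstant product of cyclotomic polynomials. It is therefore divisible by a prime from some $R_{jm}(p)$, and such a prime exceeds $w$. On the other hand, $N$ normalizes $\bL$ and $N_\bG(\bL)/\bL$ is a section of $W$, so $\nu$ divides $|W|$. This proves the claim.

Let $R=R_{\bU,\theta}$ be the Deligne--Lusztig character attached to an $F$-stable maximal torus $\bU$ and a character $\theta$ of $U=\bU^F$. By \cite[Proposition 7.5.4]{Car}, $R\cdot\mathrm{St}=\eps_\bG\eps_\bU\operatorname{Ind}_U^M\theta$, where $\mathrm{St}$ is the Steinberg character and $\eps_\bG,\eps_\bU$ are the usual signs. In particular, if $|U|$ is coprime to $rs$, then $R$ vanishes on $H\setminus\{1\}$.

Suppose that $r$ or $s$ divides $|U|$. Then $\bU$ contains a Sylow $\Phi_d$-torus, and after conjugation we have $\bT\le\bU\le\bL$. Let $1\ne h\in H$ and $g\in M$. If $h^g\in U$, then $h^g\in H$, so $g$ normalizes $\langle h\rangle$. By Step 2 it then normalizes $L$, and hence the central Hall subgroup $H$ of $L$. Thus $h^g\in U$ exactly when $g\in N$. Since $\mathrm{St}(h)=\eps_\bG\eps_\bL|L|_p$ and $R(1)=\eps_\bG\eps_\bU|M:U|_{p'}$, we obtain
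\begin{equation}\label{val}
R(h)=\frac{\delta\,R(1)}{D}\sum_{g\in N/L}\theta(h^g),\qquad \delta=\eps_\bG\eps_\bL .
\end{equation}

This has two consequences. If the order of $\theta$ is coprime to $rs$, then $R$ is constant on $H\setminus\{1\}$, whatever the order of $U$. If the order of $\theta$ is divisible by $r$ or $s$, then \eqref{val} applies and $\theta$ is nontrivial on $H$, so
\begin{equation}\label{sum}
\sum_{h\in H}R(h)=R(1)\Bigl(1-\frac{\delta\nu}{D}\Bigr).
\end{equation}

\smallskip
\emph{Step 4: the Brauer character.} The Brauer character $\varphi$ of $V$ is a linear combination of the ordinary irreducible characters $\chi$ of one $\ell$-block, restricted to $\ell'$-elements. The characteristic functions of semisimple classes are linear combinations of Deligne--Lusztig characters \cite[Section 7.5]{Car}. So on semisimple elements each $\chi$ agrees with a linear combination of those $R_{\bU,\theta}$ in which it occurs. By the theorem of Brou\'e and Michel \cite{BMi}, the $\ell'$-parts of all the characters $\theta$ arising from one block are geometrically conjugate, and so they have the same order. As $\ell\ne r,s$, the restriction $\varphi|_H$ is a linear combination of restrictions of characters $R_{\bU,\theta}$ such that either all the $\theta$ have order coprime to $rs$, or none of them has.

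In the second case, \eqref{sum} gives
$$\dim C_V(H)=\frac{\varphi(1)}{|H|}\Bigl(1-\frac{\delta\nu}{D}\Bigr)\ne0,$$
so $C_V(x)\ne0$.

In the first case $\varphi$ takes a constant value $\gamma$ on $H\setminus\{1\}$. From $\dim C_V(H)\ge0$ we get $\gamma\ge-\varphi(1)/(|H|-1)$. Since $|H|>r$,
$$r\dim C_V(x)=\varphi(1)+(r-1)\gamma\ge\varphi(1)\Bigl(1-\frac{r-1}{|H|-1}\Bigr)>0. \qedhere$$
\end{proof}

\begin{lem}\label{ext}
Let $S$, $r$ and $\ell$ be as in Lemma $\ref{fix}$, and suppose that $r$ is not a Fermat prime. Let $M$ be a group with a normal $r'$-subgroup $K$ such that $M/K\cong S$, and let $V\ne0$ be a finite $\mathbb F_\ell M$-module. Then some element of order $r$ in $M$ fixes a nonzero vector of $V$.
\end{lem}

\begin{proof}
Replace $M$ by a minimal supplement to $K$, and $K$ by its intersection with this supplement. Then $K$ lies in the Frattini subgroup of $M$ and is nilpotent. Moreover, $M$ is perfect and is the normal closure of any element $x$ of order $r$.

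Suppose that $C_V(x)=0$. Since $r\neq\ell$, we may replace $V$ by a composition factor. Let bars denote images in $GL(V)$. Then $\bar x\ne1$, and $\bar K$ is an $\ell'$-group because $O_\ell(\bar M)=1$. By Lemma \ref{hh}, $\bar x$ centralizes every Sylow subgroup of $\bar K$. Hence so does its normal closure $\bar M$. Thus $\bar M$ is quasisimple with central quotient $S$, contrary to Lemma \ref{fix}.
\end{proof}

\section*{Partitions of Gruenberg--Kegel graphs into cliques}

In this section we color $\Delta(G)$ with $t(G)+1$ colors and then construct the examples required in Theorems \ref{T2} and \ref{T3}.

Until the end of Lemma \ref{local}, $G$ is a group with $t=t(G)\ge2$, and $\Delta=\Delta(G)$. The words ``neighbor'' and ``independent'' refer to $\Delta$. We shall often use the fact that if a section of $G$ has an element of order $rs$, then so does $G$.

Fix a chief series $1=G_0<G_1<\dots<G_n=G$. The \emph{level} $\lambda(r)$ of a prime $r\in\pi(G)$ is the least $i$ such that $r$ divides $|G_i|$. Call $r$ \emph{special} if $G_{\lambda(r)}/G_{\lambda(r)-1}$ is a nonabelian simple group, and \emph{ordinary} otherwise. A chief factor that is not nonabelian simple has a complete Gruenberg--Kegel graph. So two neighbors of the same level are both special.

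If $r$ and $s$ are neighbors and $\lambda(r)>\lambda(s)$, we write $r\to s$. We then call $s$ an \emph{out-neighbor} of $r$, and $r$ an \emph{in-neighbor} of $s$.

\begin{lem}\label{arrow}
Let $r\to s$. Put $i=\lambda(s)$ and $V=G_i/G_{i-1}$. Then:

$(1)$ the Sylow $r$-subgroups of $G$ are cyclic or generalized quaternion;

$(2)$ if $s$ has an out-neighbor, then $r$ divides $s-1$;

$(3)$ $r$ divides $|G:C_G(V)|$ but not $|V|$, and if $s$ is special or has an out-neighbor, then $r$ divides $|G:G'|$;

$(4)$ if $r$ is special, then $r$ is odd and divides neither $|G:G_{\lambda(r)}|$ nor $|G:G'|$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $s$-subgroup of the $r'$-group $G_i$. By the Frattini argument, $N_G(P)$ contains a Sylow $r$-subgroup $R$ of $G$. Since $G$ has no element of order $rs$, the group $PR$ is a Frobenius group with complement $R$. This gives (1). If $s$ has an out-neighbor, then by (1) the group $P$ has a unique subgroup of order $s$. The group $R$ acts faithfully on it, which gives (2).

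If $r$ divided $|C_G(V)|$, then $G/G_{i-1}$ would have an element of order $rs$. So $r$ divides $|G:C_G(V)|$. If $s$ is special, then $G/C_G(V)$ is almost simple with socle $V$. Its quotient by the socle is a subgroup of $\Out(V)$ of order divisible by $r$, and Lemma \ref{out} shows that $r$ divides $|G:G'|$. If $s$ is ordinary and has an out-neighbor, then $V$ has no subgroup $C_s\times C_s$ by (1). So $|V|=s$ and $G/C_G(V)$ is abelian. This proves (3).

Finally, let $r$ be special. Put $j=\lambda(r)$ and $S=G_j/G_{j-1}$. By the theorems of Burnside and Brauer--Suzuki, a Sylow $2$-subgroup of $S$ is neither cyclic nor generalized quaternion. So $r$ is odd, and a Sylow $r$-subgroup $R_0$ of $G/G_{j-1}$ is cyclic. The group $SR_0$ has no normal $r$-complement. By Burnside's theorem, some $r'$-element $g\in SR_0$ normalizes $R_0$ without centralizing it. Then $g\in S$ and $R_0=[R_0,g]\le S$. So $r$ does not divide $|G:G_j|$. Since $G_j\le G'G_{j-1}$ and $G_{j-1}$ is an $r'$-group, $r$ does not divide $|G:G'|$ either.
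\end{proof}

Our $t+1$ colors are $\alpha$, $\beta$ and $t-1$ \emph{neutral} colors. We color an ordinary prime $r$ as follows:
\begin{itemize}
\item with $\beta$, if $r$ has no out-neighbor;
\item with $\alpha$, if $r$ has an out-neighbor and divides $|G:G'|$;
\item with the first neutral color in the remaining case.
\end{itemize}

\begin{lem}\label{ord}
This is a proper coloring of the subgraph of $\Delta$ induced on the ordinary primes. Every in-neighbor of a special prime is ordinary and has color $\alpha$. Every out-neighbor of a special prime is ordinary and has color $\beta$.
\end{lem}

\begin{proof}
Every edge between ordinary primes has the form $r\to s$, and then $r$ does not have color $\beta$. If $s$ does not have color $\beta$ either, then $r$ has color $\alpha$ by Lemma \ref{arrow}(3). In this case $s$ cannot have color $\alpha$, since the abelian group $G/G'$ would have an element of order $rs$. So the coloring is proper.

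Let $r\to s$. If $s$ is special, then $r$ divides $|G:G'|$ by Lemma \ref{arrow}(3), so $r$ is ordinary by Lemma \ref{arrow}(4) and has color $\alpha$. If $r$ is special, then it does not divide $|G:G'|$. By Lemma \ref{arrow}(3), $s$ is then ordinary and has no out-neighbor.
\end{proof}

\begin{lem}\label{local}
Suppose that $S=G_i/G_{i-1}$ is a nonabelian simple group, and let $\rho$ be the set of primes of level $i$. Then the subgraph of $\Delta$ induced on $\rho$ has a proper coloring with our $t+1$ colors in which no vertex of color $\alpha$ has an in-neighbor and no vertex of color $\beta$ has an out-neighbor.
\end{lem}

\begin{proof}
Put $C=C_G(S)$ and $A=G/C$. We regard $S$ as the socle of the almost simple group $A$, so that
$$|G:G_i|=|C:G_{i-1}|\cdot|A:S|.$$
Take the set $Z$ and the classes of Lemma \ref{part}, and split $\rho$ into the following parts:
\begin{itemize}
\item $Z^*$ consists of the primes of $\rho$ that lie in $Z$ or divide $|C:G_{i-1}|$;
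\item $X$ consists of the primes of $\rho\setminus Z^*$ that divide $|A:S|$;
\item the \emph{blocks} $B_1,\dots,B_k$ are the nonempty intersections of the classes with $\rho\setminus(Z^*\cup X)$.
\end{itemize}
These parts have three properties.

\smallskip
(a) \emph{The set $Z^*$ is independent, and its vertices have no out-neighbors.} Indeed, $Z$ is a clique of $\Gamma(S)$. A prime dividing $|C:G_{i-1}|$ has no neighbor in $\pi(S)$, because $G/G_{i-1}$ contains $S\times C/G_{i-1}$. The second assertion follows from Lemma \ref{part}(1) and Lemma \ref{arrow}(1),(4).

\smallskip
(b) \emph{The set $X$ is independent and consists of odd primes with neither in-neighbors nor out-neighbors.} These primes are odd since $2\in Z$, and they have no out-neighbors by Lemma \ref{arrow}(4). By Lemma \ref{part}(3), any two distinct primes outside $Z$ that divide $|A:S|$ are adjacent in $\Gamma(A/S)$. This applies to two primes of $X$. By Lemma \ref{arrow}(3), it also applies to a prime of $X$ and any in-neighbor of it, so there is no such in-neighbor.

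\smallskip
(c) \emph{Each block is independent, and any two vertices in different blocks are neighbors.} The primes in the blocks divide neither $|G_{i-1}|$ nor $|G:G_i|$. So they are adjacent in $\Gamma(G)$ exactly when they are adjacent in $\Gamma(S)$, and Lemma \ref{part}(2) applies.

\smallskip
By (c) we have $k\le t$. If $k<t$, give the blocks distinct neutral colors, give $Z^*$ the color $\beta$, and give $X$ the color $\alpha$. By (a)--(c), this coloring is as required.

From now on let $k=t$. Say that a vertex \emph{misses} a block if it has no neighbor in that block. Since $\Delta$ has no clique of size $t+1$, property (c) shows that
\begin{equation}\label{miss}
\text{every vertex of $\Delta$ outside the blocks misses at least one block.}
\end{equation}

Suppose first that some block, say $B_1$, has no vertex with an in-neighbor. Give $B_1$ the color $\alpha$, the other blocks distinct neutral colors, and $Z^*$ the color $\beta$. Give each vertex of $X$ the color of a block that it misses. By (a)--(c), this coloring is as required.

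Suppose now that every block has a vertex with an in-neighbor. By \eqref{miss}, a single in-neighbor cannot serve all the blocks, so at least two distinct primes $a,b$ occur as in-neighbors. By Lemma \ref{arrow}(3), they divide $|\Out(S)|$ but not $|S|$. By Lemma \ref{out}, $S$ is of Lie type over a field of order $p^m$, and $ab$ divides $m$.

There is a block, say $B_1$, no vertex of which has $p$ as an out-neighbor. This follows from \eqref{miss} if $\lambda(p)<i$, and it is trivial if $\lambda(p)=i$. Let $E$ be the set of vertices of $B_1$ that have an out-neighbor.

\emph{Every $r\in E$ is a Fermat prime.} By Lemma \ref{arrow}, $r$ is odd and its Sylow subgroups are cyclic. Let $r\to\ell$, so that $\ell\notin\{p,r\}$. Let $P$ be a Sylow $\ell$-subgroup of $G_{\lambda(\ell)}$, and put $M=N_{G_i}(P)$. By the Frattini argument, $M/(M\cap G_{i-1})\cong S$, and $M\cap G_{i-1}$ is an $r'$-group. If $r$ is not a Fermat prime, then $r\ge7$ and Lemma \ref{ext} applies to the $M$-module $\Omega_1(Z(P))$. It gives an element of order $r\ell$ in $G$, a contradiction.

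\emph{A prime $r\in E$ has no in-neighbor, and no neighbor in $X$.} An in-neighbor of $r$ would be odd by Lemmas \ref{arrow}(3) and \ref{out}. It would also divide $r-1$ by Lemma \ref{arrow}(2), which is impossible since $r-1$ is a power of $2$. Now let $u\in X$, and let $R$ be a Sylow $r$-subgroup of $S$. By the Frattini argument, $N_A(R)$ has an element of order $u$. This element centralizes the cyclic group $R$, because the odd prime $u$ does not divide $r(r-1)$. So $u$ and $r$ are not neighbors.

Give $X\cup E$ the color $\alpha$, give $B_1\setminus E$ the color $\beta$, and give $B_2,\dots,B_t$ distinct neutral colors. By \eqref{miss}, each $z\in Z^*$ misses some block $B_j$. Give $z$ the color $\beta$ if $j=1$, and the color of $B_j$ otherwise. By (a)--(c) and the last paragraph, this coloring is as required.
\end{proof}

The next two lemmas provide the examples.

\begin{lem}\label{sharp}
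For every $t\ge2$ there is a group $G$ with $t(G)=t$ and $c(G)=t+1$.
\end{lem}

\begin{proof}
Let $n=6t$, let $a>2^n$ be a prime, and put $q=2^a$ and $S=PSL_n(q)$. By Fermat's little theorem, $a\notin\pi(S)$. Let $A=S\langle f\rangle$, where $f$ is a field automorphism of order $a$. Then $C_S(f)\cong SL_n(2)$. Using Lemma \ref{zs}, choose primes
$$y_1\in R_n(2),\quad y_2\in R_{n-2}(2),\quad z_1\in R_{an/2}(2),\quad z_2\in R_{a(n/2-1)}(2),$$
$$w_j\in R_{a(n-2j+1)}(2)\qquad(1\le j\le t-2).$$
The orders of $q$ modulo these primes are $n$, $n-2$, $n/2$, $n/2-1$ and $n-2j+1$, respectively. The numbers $n-2j+1$ are odd and lie strictly between $n/2+1$ and $n$.

By \cite[Proposition 2.1]{VV05}, two odd primes of $\pi(S)$ for which these orders are $k$ and $l$, with $2\le k\le l$, are non-adjacent in $\Gamma(S)$ exactly when $k+l>n$ and $k\nmid l$. The same then holds in $\Gamma(A)$. Since $\langle f\rangle$ is a Sylow subgroup of $A$, the prime $a$ is adjacent in $\Gamma(A)$ exactly to the prime divisors of $|SL_n(2)|$. Among the chosen primes these are $y_1$ and $y_2$.

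It follows that in $\Delta(A)$ the vertices $a,z_1,y_2,y_1,z_2$ form an induced $5$-cycle, in this order. Each $w_j$ is joined in $\Delta(A)$ to these five vertices and to every other $w_{j'}$. The subgraph on these $t+3$ primes has clique number $2+(t-2)$ and chromatic number $3+(t-2)$. Let $G$ be the direct product of $A$ and a cyclic group whose order is the product of the remaining primes of $\pi(A)$. These remaining primes are isolated in $\Delta(G)$, and the subgraph above is unchanged.
\end{proof}

\begin{lem}\label{example}
There is a group $G$ with trivial solvable radical such that the only edges of $\Delta(G)$ are those of the $5$-cycle $5,7,13,19,17$. No solvable group $H$ has $\Gamma(H)=\Gamma(G)$.
\end{lem}

\begin{proof}
Let $K=2.A_7\times C_{19}$. The group $2.A_7$ has a complex representation of degree $4$ in which the eigenvalues of an element of order $5$ are the four primitive fifth roots of unity, while an element of order $7$ has the eigenvalue $1$ \cite{Atlas}. Let $V_1$ be the corresponding module over a sufficiently large finite field of characteristic $17$. Let $V_2$ be the $6$-dimensional deleted permutation module of $A_7$ over a sufficiently large finite field of characteristic $13$. Let $C_{19}$ act faithfully by scalars on both modules, and put $J=(V_1\times V_2)\rtimes K$.

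Among elements of orders $5$, $7$ and $19$, only those of order $7$ fix nonzero vectors of $V_1$, and only those of order $5$ fix nonzero vectors of $V_2$. The group $K$ has elements of orders $5\cdot19$ and $7\cdot19$, but none of order $35$. So $\Delta(J)$ induces the stated $5$-cycle on $\sigma=\{5,7,13,17,19\}$.

Let $G$ be the regular wreath product $PSL_2(23)\wr J$. Its solvable radical is trivial. The primes $2,3,11,23$ of the base group are isolated in $\Delta(G)$, because the base group has two commuting factors and its diagonal commutes with $J$. The other primes of $G$ form the set $\sigma$, and on $\sigma$ the graphs $\Delta(G)$ and $\Delta(J)$ agree.

Suppose that $H$ is solvable and $\Gamma(H)=\Gamma(G)$. Apply the notation of this section to $H$. All primes of $H$ are ordinary, so every edge of the $5$-cycle is oriented. Any orientation of an odd cycle contains a path $r\to s\to u$, and then $r$ divides $s-1$ by Lemma \ref{arrow}(2). But for $s\in\sigma$ the number $s-1$ has no prime divisors other than $2$ and $3$, a contradiction.
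\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}--\ref{T3}]
The inequality $t(G)\le c(G)$ is obvious, and equality holds when $\Gamma(G)$ is complete. Let $t(G)\ge2$. Color the ordinary primes as in Lemma \ref{ord}, and the special primes of each level as in Lemma \ref{local}. By Lemma \ref{ord}, special primes of different levels are never neighbors. By the same lemma, an ordinary neighbor of a special prime is either an in-neighbor of color $\alpha$ or an out-neighbor of color $\beta$. So the coloring is proper, and $c(G)\le t(G)+1$. Together with Lemma \ref{sharp}, this proves Theorem \ref{T2}.

If $\Gamma(G)$ has no $3$-coclique, then $\Delta(G)$ is triangle-free, and it is $3$-colorable by Theorem \ref{T2}. Lemma \ref{solv} now gives the implication $(1)\Rightarrow(2)$ of Theorem \ref{T1}. The same lemma gives the converse. Theorem \ref{T3} follows from Lemma \ref{example}.
\end{proof}

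\end{document}
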